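\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\p{\partial}
\def\X{\mathcal X}
\def\LL{\mathcal L}
\def\tw{\tilde w}
\def\hw{\hat w}
\def\bQ{\mathbf Q}
\def\bw{\mathbf w}
\def\qed{\hfill$\Box$}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}

\title{The KdV limit of the Nonlinear Schr\"odinger equation for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-dimensional Nonlinear Schr\"odinger equations with non zero limit at infinity and a general, non-integrable nonlinearity, in the Korteweg-de Vries regime. We prove that all the negative eigenvalues of the KdV Lax operator are conserved, up to an error which vanishes with the small parameter, on the whole time axis and uniformly on bounded sets of the energy space. The data need not be close to solitons and may carry radiation of order one. We deduce that in the soliton region the KdV approximation holds for all times, up to translations of the solitons. Thus the inverse scattering transform of KdV predicts the solitons which finally emerge from the non-integrable flow.
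\end{abstract}

\section{Introduction}

Let $\Psi:\R\times\R\to\mathbb C$ be a solution of
\begin{equation}\tag{NLS}
i\p_\tau\Psi+\tfrac12\p_z^2\Psi=\Psi f(|\Psi|^2),\qquad |\Psi|\to1\ \text{ as }|z|\to\infty,
\end{equation}
where $f$ is smooth, $f(1)=0$ and $f'(1)>0$. After rescaling $\tau$ and $z$ we have $f'(1)=1$, so that the speed of sound is $1$. Our only other assumption is
\[ k\equiv6+2f''(1)\neq0, \]
which says that the long wave limit is nonlinear. The Gross-Pitaevskii nonlinearity $f(R)=R-1$ gives an integrable equation, but no such structure is available for a general $f$.

\subsection{The KdV asymptotic regime}

Put $\alpha=3/k$ and, for $\Psi=\rho e^{i\phi}$ and $\e>0$ small,
\[ t=\frac{\e^3\tau}8,\qquad x=\e(\tau-z),\qquad \rho^2=1-\alpha\e^2a(t,x),\qquad \p_z\phi=-\alpha\e^2b(t,x). \]
We denote by $\X_\e(M)$ the set of finite energy solutions $U=(a,b)$ such that
\[ \|a(0)\|_{H^1}+\e^{-1}\|a(0)-b(0)\|_{L^2}\le M. \]
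The limit equation is
\begin{equation}\tag{KdV}
\p_tu+\p_x^3u+6u\p_xu=0,
\end{equation}
which is globally well-posed in $H^1$ \cite{KPV}. Our starting point is the following result of Chiron and Rousset, rewritten in the present variables.

\begin{theo}[\cite{CR}, Theorem 3 and Lemma 2]\label{CR}
For $\e\le\e_0(M)$, the solutions in $\X_\e(M)$ are global, $\Psi$ has no zero, and
\begin{equation}\label{bound}
\sup_{t\in\R}\big\{\|a(t)\|_{H^1}+\e^{-1}\|a(t)-b(t)\|_{L^2}\big\}\le C(M).
\end{equation}
If $U^\e\in\X_\e(M)$ and $a^\e(0)\to u_0$ in $L^2$, then for every $T>0$, $a^\e$ converges in $\mathcal C([0,T],L^2)$ to the solution of {\rm(KdV)} with datum $u_0$.
\end{theo}

The main use of KdV as a model is to predict which solitons come out of a given disturbance. For $u\in H^1$, let $\LL_u=-\p_x^2-u$ and write the negative eigenvalues of $\LL_u$ as $-s_j(u)/4$, with $s_1>s_2>\dots$. We put $s_j(u)=0$ if there are fewer than $j$ of them. We call the positive $s_j(u)$ the \emph{speeds} of $u$. They are conserved by (KdV), and each one gives rise as $t\to\infty$ to a soliton $q_s(x-st)$, where
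\[ q_s(y)=\frac s2\,{\rm sech}^2\Big(\frac{\sqrt s\,y}2\Big),\qquad m(s)\equiv\int_\R q_s^2=\frac23s^{3/2}. \]
This prediction concerns the limit $t\to\infty$, about which Theorem \ref{CR} gives no information. At later times the non-integrable terms might wear down a soliton, or build a new one out of the radiation.

\subsection{The KdV asymptotic regime for all times}

Our first result excludes both scenarios.

\begin{theo}\label{main}
For every $M>0$,
\[ \lim_{\e\to0}\ \sup_{(a,b)\in\X_\e(M)}\ \sup_{t\in\R}\ \sup_{j\ge1}\ \big|s_j(a(t))-s_j(a(0))\big|=0. \]
\end{theo}

The statement is uniform on bounded sets. It therefore covers data made of distant pieces which meet at arbitrarily late times, and solitons with arbitrarily close speeds. In this sense all the interactions between solitons and radiation are almost elastic for the solitons.

The second result has the hypotheses of Theorem \ref{CR}, and its conclusion holds up to $t=+\infty$.

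\begin{theo}\label{second}
Let $U^\e\in\X_\e(M)$ with $a^\e(0)\to u_0$ in $L^2$, and let $u$ solve {\rm(KdV)} with datum $u_0$. Let $\beta>0$ not be a speed of $u_0$, and let $s_1>\dots>s_J$, $J\ge0$, be the speeds of $u_0$ larger than $\beta$. There exist $t_\e\to+\infty$ and $\mathcal C^1$ functions $Y_j^\e$ such that, as $\e\to0$, $a^\e-u\to0$ in $L^2(\R)$ uniformly on $[0,t_\e]$, and
\[ \sup_{t\ge t_\e}\Big\{\Big\|a^\e(t)-\sum_{j\le J}q_{s_j}(\cdot-Y_j^\e(t))\Big\|_{L^2(x>\beta t)}+\sum_{j\le J}|\dot Y_j^\e(t)-s_j|\Big\}\to0. \]
Moreover, for each fixed small $\e$, $a^\e(t,\cdot+Y^\e_j(t))$ converges locally uniformly as $t\to+\infty$ to the $a$-component of an exact travelling wave of {\rm(NLS)}. Its speed $s_j^\e$ in the variables $(t,x)$ tends to $s_j$ as $\e\to0$.
\end{theo}

Hence the limits $\e\to0$ and $t\to\infty$ commute for the soliton content. The translations have to be allowed, since an error $s_j^\e-s_j$ on a speed gives an unbounded error on the position. Our method gives no rate in $\e$. It does not describe the shape of the radiation in $x<\beta t$, although Theorem \ref{main} shows that no further soliton of order one is ever formed there.

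\medskip

The approximation results known for general data hold on finite time scales. Error bounds, which reach logarithmic times in the variable $t$, are proved in \cite{BGSS} for the Gross-Pitaevskii equation, and error bounds for general $f$ in \cite{C2}; see also \cite{ST,We}. For Fermi-Pasta-Ulam lattices, we refer to \cite{HJ} for logarithmic times at low regularity, and to \cite{GPR} for the approximate conservation of KdV integrals over long finite times. To our knowledge, the results for infinite times either use integrability, as in \cite{CJ}, or assume that the solution is close to a sum of solitary waves. The latter is the case in \cite{BGS,Be} for (NLS), in \cite{FP,HW,Mi} for lattices, and in \cite{MM2,MM3} for collisions in generalized KdV equations. Here the radiation may be as large as the solitons, or larger.

\medskip

Let us describe the proof. Waves located behind a soliton can only accelerate it. A small wave which goes through it slows it down by an amount which is negligible compared with the mass of that wave. Slower waves go through only once, and their total mass is finite. The remaining dangers are large collisions and solitons of almost the same speed located ahead. We treat them together by following a soliton which maximizes a combination of its speed and of the mass ahead of it: either event would produce a better soliton. This shows that the speeds cannot decrease. By time reversal they cannot increase either, and this is what prevents the creation of solitons.

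Several tools are borrowed. The weighted momentum estimates follow Martel and Merle \cite{MM1}, and the repulsion of nearly equal solitons is studied in \cite{MM3}. The linear decay estimate is due to Pego and Weinstein \cite{PW}; its use for a long wave model goes back to \cite{FP}. The Miura map is used in the spirit of \cite{MV,BK}, and the splitting of the spectrum among distant profiles in that of \cite{KV}.

Section \ref{s2} contains preliminaries and Section \ref{s3} the estimates which are uniform in time. Theorems \ref{main} and \ref{second} are proved in Sections \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{s2}

From now on $M$ is fixed and constants may depend on $f$ and $M$. We let $M_0$ be a bound for $\|a(t)\|_{L^2}^2$. We call the squared $L^2$ norm the mass.

\subsection{The local momentum identity}

In the new variables, (NLS) reads $\p_ta+\p_xH_b=0$, $\p_tb+\p_xH_a=0$. Here $H_a,H_b$ are the variational derivatives of $\int h$, with
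\[ h=-\frac4{\e^2}(a-b)^2+4\alpha ab^2+G(a)-\frac{a_x^2}{1-\alpha\e^2a},\qquad G'(a)=\frac{8\big(f(1-\alpha\e^2a)+\alpha\e^2a\big)}{\alpha\e^4},\quad G(0)=0. \]
The system is invariant under $(t,x)\mapsto(-t,-x)$. Since $\alpha k=3$, we have $4\alpha a^3+G(a)=2a^3+O(\e^2a^4)$.

A travelling wave $\bQ_s=(Q,\tilde Q)$ of speed $s$ solves $H_b=sQ$, $H_a=s\tilde Q$. This gives
\[ \tilde Q=\frac{(1-s\e^2/8)Q}{1-\alpha\e^2Q},\qquad (Q')^2=Q^2\big(s-2Q+\e^2r_0(Q,s,\e^2)\big), \]
with $r_0$ smooth (see also \cite{C1}). For $s$ in a compact interval $S\subset(0,\infty)$ and $\e$ small, there is thus an even positive solution $Q$, smooth in $(s,\e^2)$ and equal to $q_s$ for $\e=0$. With $\mu=\sqrt s+O(\e^2)$, it satisfies
\begin{equation}\label{Q}
\begin{gathered}
Q\asymp e^{-\mu|y|},\qquad Q'\ge0\ \text{ for }y\le0,\qquad Q'\ge cQ\ \text{ for }y\le-1,\\
|\p_y^lQ|+\e^{-2}|\p_y^l(Q-\tilde Q)|+(1+|y|)^{-1}|\p_s\p_y^l\bQ|\le C_lQ.
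\end{gathered}
\end{equation}

Given $\mathcal C^1$ functions $s(t)\in S$ and $Y(t)$, we set $y=x-Y(t)$ and
\begin{gather*}
\bw=(w,\tw)=U-\bQ_s(y),\qquad (Z,\tilde Z)=(\dot Y-s)\bQ'-\dot s\,\p_s\bQ,\\
D=3w_x^2+4\e^{-2}(w-\tw)^2,\qquad e=w^2+D.
\end{gather*}
By \eqref{bound}, $\|w\|_{L^\infty}+\int e\le C$. Let $\hat h=h(\bQ+\bw)-h(\bQ)-dh(\bQ)\bw$, and let $\hat H_w,\hat H_{\tw}$ be its variational derivatives. Then $w_t+\p_x\hat H_{\tw}=Z$ and $\tw_t+\p_x\hat H_w=\tilde Z$, so that
\[ \p_t(w\tw)+\p_x\big(w\hat H_w+\tw\hat H_{\tw}-\hat h+w_x\hat h_{w_x}\big)=-\p_y\hat h+w\tilde Z+\tw Z. \]
Here $\p_y$ acts only on the explicit dependence of $\hat h$ on $y$. Using $|w-\tw|\le\e\sqrt D$, we expand
\[ \hat h=-4\e^{-2}(w-\tw)^2-w_x^2+6Qw^2+2w^3+O(\e e),\qquad \p_y\hat h=6Q'w^2+O(\e Qe), \]
and the flux in the same way. For a smooth bounded weight $\varphi(t,x)$ we obtain
\begin{equation}\label{mom}
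\begin{aligned}
\frac d{dt}\int w\tw\,\varphi={}&\int w\tw\,\varphi_t+\int(4w^3+6Qw^2-D)\varphi_x+\int w^2\varphi_{xxx}-6\int Q'w^2\varphi\\
&+\int(w\tilde Z+\tw Z)\varphi+O\Big(\e\int e\,\big(|\varphi_x|+|\varphi_{xx}|+Q|\varphi|\big)\Big).
\end{aligned}
\end{equation}
This extends from smooth to finite energy solutions by the usual approximation argument. The singular terms cancel in the sum of the two equations, which gives
\begin{equation}\label{sum}
\p_t\frac{w+\tw}2+\p_x(w_{xx}+6Qw+3w^2)=\frac{Z+\tilde Z}2+\p_xO\big(\e(e+\sqrt e)\big)+\p_x^2O(\e\sqrt e).
\end{equation}
Both identities also hold with $\bQ=0$, that is with $\bw=U$.

\subsection{Limit profiles}

Let $\e_n\to0$, $U_n\in\X_{\e_n}(M)$ and $(t_n,x_n)\in\R^2$. Subsequences will not be relabelled. By \eqref{bound} and \eqref{sum}, we may assume that $a_n(t_n+\cdot,x_n+\cdot)$ converges locally uniformly on $\R^2$ to a weak solution $u\in L^\infty(\R,H^1)$ of (KdV). By uniqueness \cite{Zh}, $u$ is the solution of \cite{KPV}, so its mass and its speeds are conserved. We call $u$ the \emph{profile} at $(t_n,x_n)$.

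Two sequences \emph{diverge} if $|x_n-x_n'|\to\infty$. The masses of the profiles along diverging sequences add up to at most $M_0$. We shall use two spectral facts.

\begin{itemize}
\item[(S1)] If $s$ is a speed of the profile at $(t_n,x_n)$ and $\tau_n$ is bounded, then $a_n(t_n+\tau_n)$ has a speed tending to $s$. Indeed, the translated eigenfunction is a quasi-mode.
\item[(S2)] If $s>0$, $\|\psi_n\|_{L^2}=1$ and $(\LL_{a_n(t_n)}+s/4)\psi_n\to0$ in $L^2$, then for some $x_n$ the function $\psi_n(\cdot+x_n)$ has a nonzero weak limit. This limit is an eigenfunction of speed $s$ for the profile at $(t_n,x_n)$. Indeed, $s/4-o(1)\le\int a_n\psi_n^2\le C\|\psi_n\|_{L^\infty}$, and $\psi_n$ is bounded in $H^2$.
\end{itemize}

Finally, the \emph{mass ahead} of the profile is defined, after extraction, by
\[ \Phi=\lim_{L\to+\infty}\lim_{n\to\infty}\int_{x>x_n+L}a_nb_n(t_n+t,x)\,dx. \]
It does not depend on $t$, by \eqref{mom} with $\bQ=0$ and a cut-off of width $L$. Since $ab\ge-(a-b)^2/4$, the negative part of $a_nb_n$ tends to $0$ in $L^1$. In particular $0\le\Phi\le M_0$.

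\subsection{Long time behaviour for KdV}

For rapidly decaying data, point (ii) below is due to Eckhaus and Schuur \cite{ES}. We need it in $H^1$, so we give a proof.

\begin{lem}\label{kdv}
Let $u\in\mathcal C(\R,H^1)$ solve {\rm(KdV)}, with speeds $s_j$.
\begin{itemize}
\item[(i)] $\sum_jm(s_j)\le\|u\|_{L^2}^2$. If $\|u\|_{L^2}^2=m(s_1)>0$, then $u$ is a soliton.
\item[(ii)] There are $y_j(t)$ with $y_j(t)/t\to s_j$ such that, for every $\beta>0$ which is not a speed,
\[ \Big\|u(t)-\sum_{s_j>\beta}q_{s_j}(\cdot-y_j(t))\Big\|_{L^2(x>\beta t)}\to0\qquad\text{as }t\to+\infty. \]
\item[(iii)] $\displaystyle\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int(4u^3-3u_x^2)\le s_1\|u\|_{L^2}^2$.
\end{itemize}
\end{lem}

\pf{Lemma \ref{kdv}} Let $\kappa>0$ with $4\kappa^2\ge s_1$. Let $\psi>0$ solve $\LL_u\psi=-\kappa^2\psi$ and decay at $+\infty$, and put $r=\psi_x/\psi$. Then
\begin{equation}\label{miura}
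u=\kappa^2-r_x-r^2,\qquad r_t+\p_x(r_{xx}-2r^3+6\kappa^2r)=0.
\end{equation}
If $4\kappa^2=s_1$, then $r\to\mp\kappa$ at $\pm\infty$, and $u^\flat=\kappa^2+r_x-r^2$ is a solution of (KdV) with speeds $s_2,s_3,\dots$ These are the classical Miura and Darboux transformations \cite{DT,GSS}. They extend from Schwartz solutions to $H^1$ by continuity of the flow.

\step1 \emph{The case $4\kappa^2>s_1$.} Then $v=r+\kappa$ belongs to $L^\infty(\R,H^2)$ and
\[ \p_tv^2+\p_x\big((v^2)_{xx}-3v_x^2+8\kappa v^3-3v^4\big)=0,\qquad 8\kappa v^3-3v^4\le\tfrac{16}3\kappa^2v^2. \]
Let $\beta>6\kappa^2$, and let $\varphi$ increase from $0$ to $1$ with $\varphi'''\le\frac23\kappa^2\varphi'$. Then $\int v^2\varphi(x-6\kappa^2t-x_0)$ is nonincreasing in $t$. Taking $x_0=(\beta-6\kappa^2)T$ shows that $v(T)\to0$ in $L^2(x>\beta T)$. By interpolation the same holds for $u$.

\step2 \emph{The case $4\kappa^2=s_1$.} We have
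\begin{equation}\label{dar}
u^2-(u^\flat)^2=4\p_x(r^3/3-\kappa^2r),\qquad u^2+(u^\flat)^2=2r_x^2+2(r^2-\kappa^2)^2.
\end{equation}
Hence $\|u^\flat\|_{L^2}^2=\|u\|_{L^2}^2-m(s_1)$. If $u^\flat=0$, then $r$ is a translate of $-\kappa\tanh\kappa x$ and $u$ is a soliton. Iterating, we get (i).

By \eqref{dar}, $r_x$ and $|r|-\kappa$ are bounded in $L^2$, uniformly in time. So $|r|\ge\kappa/2$ outside a bounded number of unit intervals. Since $\LL_{u^\flat}\ge-s_2/4$, we also have
\[ \|g'+rg\|_{L^2}^2\ge(\kappa^2-s_2/4)\|g\|_{L^2}^2\qquad\text{for }g\in H^1. \]
Suppose that an interval of length $\ell$ on which $r\le-\kappa/2$ lies to the left of one on which $r\ge\kappa/2$. Take $g=\chi/\psi$, where $\chi$ cuts off at the two outer ends. Then $\|g'+rg\|_{L^2}\le Ce^{-\kappa\ell/2}\|g\|_{L^2}$, so $\ell$ is bounded. Therefore there is $y(t)$ such that
\begin{equation}\label{kink}
\|r(t)+\kappa\,{\rm sgn}(\cdot-y(t))\|_{L^2}\le C.
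\end{equation}
As $r_t$ is bounded in $H^{-2}$, we get $|y(t)|\le C(1+|t|)$. Now test \eqref{miura} on $[0,T]$ against $\chi(x/BT)$, where $\chi\in\mathcal C_c^\infty$ equals $1$ on $[-1,1]$ and $B$ is large. The flux equals $\pm4\kappa^3$ at $r=\pm\kappa$, so \eqref{kink} gives $2\kappa y(T)=8\kappa^3T+O(\sqrt T)$. Thus $y(t)/t\to s_1$.

\step3 \emph{Proof of (ii).} Fix $\kappa_0>0$ as small as we wish. After finitely many Darboux transformations, Step 1 gives (ii) for all $\beta>6\kappa_0^2$. It remains to show that this property passes from $u^\flat$ to $u$.

Consider a local limit of $(r,u^\flat)$ along $t_n\to\infty$, $x_n\ge\beta t_n$. It satisfies $r_x=r^2-\kappa^2+u^\flat$, and $u^\flat$ is either $0$ or a translate of some $q_{s_j}$, $j\ge2$.
\begin{itemize}
\item If $u^\flat=0$, then by \eqref{kink} either $r\equiv\pm\kappa$ and $u=0$, or $r$ is a translate of $-\kappa\tanh\kappa x$ and $u$ is a translate of $q_{s_1}$. The second case occurs exactly when $x_n-y(t_n)$ is bounded.
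\item If $u^\flat=q_{s_j}$, then $y(t_n)-x_n\to+\infty$, so $r-\kappa\in L^2$. With $\kappa_j=\sqrt{s_j}/2$, this forces $r=\kappa-\p_x\log(\kappa+\kappa_j\tanh\kappa_jx)$. Hence $u=2\p_x^2\log(\kappa\cosh\kappa_jx+\kappa_j\sinh\kappa_jx)$ is a fixed translate of $q_{s_j}$.
\end{itemize}
So $u$ converges locally to each of the expected solitons, and $r(t,\beta t)\to\kappa\,{\rm sgn}(s_1-\beta)$. Integrating the first identity in \eqref{dar} over $x>\beta t$, we find that the mass of $u$ in this region tends to $\sum_{s_j>\beta}m(s_j)$. The convergence is therefore strong.

\step4 \emph{Proof of (iii).} Let $\chi$ be bounded, with $0\le\chi'\le1$ and $\chi(x)=x$ on $[-B,B]$. The local conservation of mass gives
\[ \frac1T\int_0^T\!\!\int(4u^3-3u_x^2)\chi'(x/T)=\Big[\int u^2\chi(x/T)\Big]_0^T+o(1)\le s_1\|u\|_{L^2}^2+o(1), \]
where we used (ii). Replacing $\chi'$ by $1$ adds at most $C\sup_{t\le T}\int_{|x|>BT}u^2$. By the same conservation law and the $H^1$ bound, this is at most $C/B+o(1)$. \qed

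\section{Estimates uniform in time}\label{s3}

In this section $S\subset(0,\infty)$ is a compact interval, $0<\gamma\le\min S$, $U\in\X_\e(M)$, and $I$ is a compact time interval. No constant depends on $I$.

\subsection{The flux of slow waves}

The next lemma says that mass cannot move faster on average than the local spectrum allows, whatever the size of the solution. Let $w$ be either $a$ or $a-Q(\cdot-Y)$. Let $\sigma:I\to S$, and let $W(t,x)\ge0$ be a bounded weight. Given $\delta>0$, we say that $(t,x)\in I\times\R$ is \emph{regular} if
\begin{itemize}
\item[--] $|w-a|\le\delta$, $W>0$ and $|\nabla_{t,x}W|\le\delta W$ on $\{t'\in I,\ |t'-t|<1/\delta,\ |x'-x|<1/\delta\}$;
\item[--] $\LL_{w(t)}\ge-(\sigma(t)-\gamma)/4$ on $H_0^1(x-1/\delta,x+1/\delta)$.
\end{itemize}
Let $E$ be the set of non-regular points at which $|w|>\sigma/8$.

\begin{lem}\label{flux}
There exist $\delta,T_0,C>0$ such that, if $\e$ is small and $|\dot\sigma|\le\delta$, then
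\[ \int_I\!\int\big(4w^3-3w_x^2-(\sigma-\gamma/2)w^2\big)W\le C\iint_Ew^2W+C\int_{I_0}\!\int w^2W, \]
where $I_0=\{t\in I:\ t\ge\max I-T_0\}$.
\end{lem}

\pf{Lemma \ref{flux}} The integrand is at most $Cw^2W$ everywhere, and it is nonpositive where $|w|\le\sigma/8$. We claim that whenever $[t,t+T_0]\subset I$, there is $T\in[1,T_0]$ such that the inequality holds on $[t,t+T]$ without its last term. Adding such intervals then proves the lemma.

If the claim is false, it fails at $t=0$ for a sequence with $\e_n,\delta_n\to0$ and $T_0=n$. We may assume $\sigma_n\to\sigma$, a constant, locally uniformly. Call \emph{lump} a sequence of regular points $(t_n,x_n)$, with $t_n\ge0$ bounded, at which $|w_n|>\sigma_n/8$. The profile $u$ at $(0,x_n)$ is then also the limit of $w_n$, and $s_1(u)\le\sigma-\gamma$. Since $\|u\|_{L^\infty}\ge\sigma/8$ and $u$ is bounded in $H^1$, its mass is bounded from below. We can therefore choose a subsequence carrying the largest possible number of pairwise diverging lumps, with profiles $u^l$ at $(0,x_n^l)$.

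By Lemma \ref{kdv}(iii), there are $T\ge1$ and then $L$ such that, for each $l$,
\[ \int_0^T\!\!\int_{|x|<L}\big(4(u^l)^3-3(u^l_x)^2-(\sigma-\gamma/2)(u^l)^2\big)<0,\qquad |u^l|<\sigma/8\ \text{ for }0\le t\le T,\ |x|\ge L. \]
On each rectangle $[0,T]\times[x_n^l-L,x_n^l+L]$, the ratio $\sup W_n/\inf W_n$ tends to $1$. By weak lower semicontinuity, the contribution of this rectangle is negative for large $n$. By maximality and the choice of $L$, every point of $[0,T]\times\R$ outside the rectangles at which $|w_n|>\sigma_n/8$ belongs to $E$, for large $n$. So the claimed inequality holds on $[0,T]$, a contradiction. \qed

\subsection{Dynamics near a travelling wave}

Suppose that $a$ is locally close to some $q_s(\cdot-Y)$. By the implicit function theorem, we can choose the parameters $(s,Y)$, in a locally unique and $\mathcal C^1$ way, so that
\begin{equation}\label{orth}
\int(w\tilde Q+\tw Q)=\int(w\tilde Q'+\tw Q')=0.
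\end{equation}
This can be continued as long as $s\in S$ and $N_0\equiv\int Qw^2\le\theta^2$, with $\theta$ small. Nothing is assumed on $U$ far from $Y$.

By \eqref{orth} and the conservation of $\int ab$, the quantity $\int w\tw+\int Q\tilde Q$ is constant. Since $m'(s)=\sqrt s$, identity \eqref{mom} with $\varphi=1$ gives
\begin{equation}\label{sdot}
\dot s=\frac6{\sqrt s}\int Q'w^2+O\Big((\theta+\e)\int Qe\Big).
\end{equation}
Next, we differentiate the second condition in \eqref{orth}. The singular terms only enter through $\e^{-2}\int(w-\tw)(Q-\tilde Q)''$, which is controlled by \eqref{Q}. We get
\begin{equation}\label{Ydot}
|\dot Y-s|\le CN_0^{1/2}+C\e\Big(\int Qe\Big)^{1/2}.
\end{equation}
In particular $|\dot s|+|\dot Y-s|\le C(\theta+\e)$.

Let $\chi_0$ be smooth and nondecreasing, with $\chi_0=0$ for $y\le0$ and $\chi_0=1$ for $y\ge1$. For $\nu$ small and $R$ large, we set
\[ W_+=\frac{\chi_0(y)\cosh\nu R}{\cosh\nu(y-R)},\qquad W=Q+W_+,\qquad \varphi=\int_{-\infty}^y\Big(\frac Q{\int Q}+W_+\Big),\qquad\varphi_\infty=\varphi(+\infty). \]
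Note that $\varphi_\infty$ does not depend on $s$. Finally we put
\[ N(t)=\int eW,\qquad \mathcal M(t)=\varphi_\infty^{-1}\int w\tw\,\varphi. \]
The quantity $\mathcal M$ measures the mass ahead of the wave.

\begin{prop}\label{near}
Let $0<\iota\le1$. There exist $\nu,R,T_*,c,C>0$ such that the following holds for $\theta$ and $\e$ small. Assume that on $I=[t_0,t_1]$ we have \eqref{orth}, $s\in S$, $N_0\le\theta^2$ and, for some $d(t)\in(0,\infty]$,
\begin{equation}\label{gap}
\LL_{w(t)}\ge-(s(t)-\gamma)/4\quad\text{on }H_0^1\big(Y(t),Y(t)+d(t)\big).
\end{equation}
Then, with $I_*=\{t\in I:\ {\rm dist}(t,\p I)\le T_*\}$,
\[ c\int_IN\le\big[s-\iota\mathcal M\big]_{t_0}^{t_1}+\mathcal B,\qquad\mathcal B=C\int_{I_*}\!\int w^2W+C\int_Ie^{-\nu d(t)}dt. \]
\end{prop}

It is essential that $\iota$ can be taken arbitrarily small. The proof is divided into five steps, during which the constants $C$ and $T_*$ in $\mathcal B$ may increase.

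\pf{Proposition \ref{near}} Let $\delta$ be given by Lemma \ref{flux}. We fix $\nu$ small compared with $\delta$, $\sqrt\gamma$ and $\min\mu$.

\step1 \emph{There are $c,C,C_1,L$, independent of $R$, such that}
\begin{equation}\label{st1}
c\int_IN\le\big[C_1s-\varphi_\infty\mathcal M\big]_{t_0}^{t_1}+C\int_I\!\int_{|y|\le L}w^2+\mathcal B.
\end{equation}
Apply \eqref{mom} with the weight $\varphi$. The terms involving $\dot s\,\p_s\varphi$, $Z$ and $\tilde Z$ are bounded by $CN_0+C(\theta+\e)N$. This follows from \eqref{sdot}, \eqref{Ydot} and the bound $\int(1+|y|)^2Q\varphi^2\le C$, which is uniform in $R$. For $y\ge1$ we have
\[ W_+''\le\nu^2W_+,\qquad Q(W_++\varphi)\le C\nu^{-1}e^{-(\mu-\nu)y}W_+. \]
Hence the terms $6Qw^2\varphi_x-6Q'w^2\varphi$ contribute at most $\eta N+C_\eta N_0$, for any $\eta>0$. Since $w$ is bounded, for $c_0>0$ small enough,
\[ 4w^3-D-(\dot Y-\nu^2)w^2\le(1-c_0)\big(4w^3-3w_x^2-(s-\gamma/2)w^2\big)-c_0D-\frac\gamma4w^2. \]
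Altogether, with $\mathcal K=\int\big(4w^3-3w_x^2-(s-\gamma/2)w^2\big)W_+$,
\[ \varphi_\infty\dot{\mathcal M}\le(1-c_0)\mathcal K-cN+CN_0. \]
We now use that $Q'$ is positive behind the wave. By \eqref{Q} and \eqref{sdot},
\[ N_0\le C\dot s+C\int_{|y|\le L}w^2+C\big(e^{-(\mu-\nu)L}+\theta+\e\big)N, \]
and the last term is absorbed for $L$ large.

Finally, apply Lemma \ref{flux} with $\sigma=s$ and the weight $W_+$. By \eqref{gap}, the points with $C/\delta\le y\le d-1/\delta$ are regular. For $0\le y\le C/\delta$ we have $|w|\le s/8$ if $\theta$ is small. For $y\ge d-1/\delta$ we have $W_+\le C_Re^{-\nu d}$. Thus $\int_I\mathcal K\le\mathcal B$, which proves \eqref{st1}.

\step2 \emph{Linearization.} Consider a sequence of such configurations with $\theta_n,\e_n\to0$. Let $\lambda_n>0$ be a bounded sequence such that $\lambda_n^{-2}\int N_n\,dt$ is bounded on some compact time interval. We regard $w_n$ as a function of $(t,y)$.

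Then $w_n/\lambda_n$ is bounded in $L^2_tH^1_{loc}$, $(w_n-\tw_n)/\lambda_n\to0$ in $L^2_tL^2_{loc}$, and $w_n\to0$ locally uniformly. By \eqref{sdot} and \eqref{Ydot}, $s_n$ tends to a constant $s$, $\dot s_n/\lambda_n\to0$ in $L^1_t$, and $(\dot Y_n-s_n)/\lambda_n$ is bounded in $L^2_t$. Using \eqref{sum} and the Aubin-Lions lemma, we find that $w_n/\lambda_n\to\hw$ strongly in $L^2_tL^2_{loc}$. With $q=q_s$ and some $p\in L^2_t$, the limit satisfies $\sqrt q\,\hw\in L^2_tH^1$ and
\begin{equation}\label{lin}
\hw_t=A\hw+p(t)q',\qquad A=-\p_y(\p_y^2+6q-s),\qquad\int\hw q=\int\hw q'=0.
\end{equation}

\step3 \emph{There is $\omega>0$ such that for every $\eta>0$, if $R$ and $T$ are large and $\theta,\e$ are small, then}
\begin{equation}\label{st3}
\int_t^{t+1}\!\!\int_{|y|\le L}w^2\le\eta\int_{t-T}^{t+1}e^{-\omega(t-t')}N(t')\,dt'\qquad\text{whenever }[t-T,t+1]\subset I.
\end{equation}
We use the following result \cite[Theorems 3.1 and 4.2]{PW}. For $0<\xi<\sqrt{s/3}$, the operator $A$ generates a semigroup on $L^2(e^{2\xi y}dy)$. Its generalized kernel is spanned by $q'$ and $\p_sq$, and the semigroup decays exponentially on the complementary spectral subspace.

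By duality, if $\zeta_0\in\mathcal C_c^\infty$ is orthogonal to $q'$ and $\p_sq$, the smooth solution $\zeta(\tau)=e^{\tau A^*}\zeta_0$ stays orthogonal to $q'$ and satisfies $\|e^{-\xi y}\zeta(\tau)\|_{L^2}\le Ce^{-\omega\tau}$. We use this for $\xi=\sqrt s/2$ and for $\xi=\xi_0\sqrt s\le\nu/2$, with $\xi_0$ fixed. By scaling, $\omega$ can be chosen uniformly for $s\in S$.

Suppose \eqref{st3} fails at $t=0$ along a sequence with $R_n,T_n\to\infty$ and $\theta_n,\e_n\to0$. Let $\lambda_n^2$ be its left-hand side. Step 2 gives a nonzero solution of \eqref{lin} on $(-\infty,1]$, and by Fatou's lemma
\[ \int_{-\infty}^1e^{\omega t}\int\hw^2\big(q+e^{\nu y}\mathbf 1_{y>0}\big)\,dy\,dt<\infty. \]
For $t'\le1$, the pairing $\int\hw(t)\zeta(t'-t)$ does not depend on $t\le t'$. Estimate it with the first value of $\xi$ on $y<0$ and with the second on $y>0$. It is then $O(e^{-\omega|t|/2})$ along a sequence $t\to-\infty$, so it vanishes. Hence $\hw(t')$ is a combination of $q'$ and $\p_sq$. The orthogonality conditions in \eqref{lin} give $\hw=0$, a contradiction.

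We integrate \eqref{st3} in $t$ and take $\eta$ small. We then fix $R$, so large that also $\varphi_\infty\ge2C_1$. Inequality \eqref{st1} becomes
\begin{equation}\label{st3b}
c\int_IN\le\big[C_1s-\varphi_\infty\mathcal M\big]_{t_0}^{t_1}+\mathcal B.
\end{equation}

\step4 \emph{For every $\eta>0$, if $T_*$ is large and $\theta,\e$ are small, then}
\begin{equation}\label{st4}
\big[s\big]_{t_0}^{t_1}\ge-\eta\int_IN-\mathcal B.
\end{equation}
This expresses that, to second order, radiation going through a KdV soliton does not change its speed.

Let $\Lambda(u)$ be the lowest eigenvalue of $\LL_u$, and let $\psi=(q/2\sqrt s)^{1/2}$ be the normalized ground state of $\LL_q$. Let $\mathcal R$ be the reduced resolvent of $\LL_q$ at $-s/4$. For $g\in\mathcal C_c^\infty$ and $\lambda\to0$,
\[ \Lambda(q+\lambda g)=-\frac s4-\lambda\int g\psi^2+\lambda^2\mathfrak q(g,g)+O(\lambda^3),\qquad\mathfrak q(g_1,g_2)=-\langle\psi g_1,\mathcal R\,\psi g_2\rangle. \]
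Since $\Lambda$ is invariant under translations and under the KdV flow, $d\Lambda(u)$ vanishes on $u_y$ and on $u_{yyy}+6uu_y-su_y$. For $u=q+\lambda g$ the latter equals $-\lambda Ag+6\lambda^2gg_y$. Expanding in $\lambda$ gives
\[ 2\mathfrak q(g,q')=-\int g(\psi^2)',\qquad2\mathfrak q(g,Ag)=3\int g^2(\psi^2)'. \]
As $\mathcal R$ gains two derivatives, these identities extend to $\psi g\in H^1$. The solutions of \eqref{lin} therefore satisfy
\begin{equation}\label{q}
\frac6{\sqrt s}\int q'\hw^2=4\frac d{dt}\mathfrak q(\hw,\hw),\qquad|\mathfrak q(\hw,\hw)|\le C\int q\hw^2.
\end{equation}
Fix $0\le\chi\in\mathcal C_c^\infty(-1,1)$ with $\int\chi=1$, and let $T=C_2/\eta$ with $C_2$ large. We claim that for $\theta,\e$ small and $[t-T,t+T]\subset I$,
\begin{equation}\label{win}
\int\chi\Big(\frac{t'-t}T\Big)\dot s(t')\,dt'\ge-\frac\eta4\int_{t-T}^{t+T}N.
\end{equation}
Otherwise, take $t=0$ and apply Step 2 with $\lambda_n^2=\int_{-T}^TN_n$. In \eqref{sdot}, $Q'\ge0$ for $y\le0$ and $|Q'|/W\to0$ as $y\to+\infty$. By strong local convergence and \eqref{q},
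\[ \liminf\lambda_n^{-2}\int\chi(t/T)\dot s_n\,dt\ge\frac6{\sqrt s}\iint\chi(t/T)q'\hw^2\ge-\frac CT. \]
This is a contradiction if $C_2$ is large, so \eqref{win} holds. Integrate \eqref{win} over $t\in[t_0+T,t_1-T]$ and divide by $T$. Near $\p I$, use $|\dot s|\le CN_0+C(\theta+\e)N$. This gives \eqref{st4}.

\step5 \emph{Conclusion.} Multiply \eqref{st3b} by $\iota/\varphi_\infty$ and \eqref{st4} by $1-\iota C_1/\varphi_\infty\in[1/2,1]$, and add. We obtain
\[ \Big(\frac{c\,\iota}{\varphi_\infty}-\eta\Big)\int_IN\le\big[s-\iota\mathcal M\big]_{t_0}^{t_1}+\mathcal B. \]
It suffices to take $\eta=c\iota/(2\varphi_\infty)$. \qed

\section{Proof of Theorem \ref{main}}\label{s4}

By Lemma \ref{kdv}(i), $s_j(a)\le Cj^{-2/3}$, so it is enough to treat each $j$ separately. Let $j$ be the smallest index for which the statement fails, along a sequence $\e_n\to0$, $U_n\in\X_{\e_n}(M)$.

\subsection{Fast and slow speeds}

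For $i<j$ we may assume that $s_i(a_n(t))\to\bar s_i$ uniformly in $t$. The function $s_j(a_n(t))$ is continuous, and its oscillation does not tend to $0$. Reversing time if necessary, we find $0<\sigma_1<\sigma_2<\sigma_3$, with $\sigma_3<\bar s_i$ for $i<j$, and intervals $I_n=[t_n^-,t_n^+]$ such that
\[ s_j(a_n(t_n^-))=\sigma_2,\qquad s_j(a_n(t_n^+))=\sigma_1,\qquad\sigma_1\le s_j(a_n(t))\le\sigma_2\ \text{ on }I_n. \]
From now on all profiles are taken at times $t_n\in I_n$. By (S1), each of their speeds is either \emph{slow} (at most $\sigma_2$) or \emph{fast} (larger than $\sigma_3$). Also by (S1),
\begin{equation}\label{end}
\text{if a profile at time $t_n$ has a speed in $(\sigma_1,\sigma_2]$, then }t_n^+-t_n\to\infty.
\end{equation}

We first locate the fast solitons. For $t\in I_n$, let $\varrho_n(t,x)$ be the sum of the squares of the first $j-1$ normalized eigenfunctions of $\LL_{a_n(t)}$. Define continuous curves $\Gamma_i=\Gamma_{i,n}$ by
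\[ \int_{\Gamma_i(t)}^\infty\varrho_n(t,x)\,dx=i-\frac12,\qquad1\le i<j. \]
There are no curves if $j=1$.

\begin{lem}\label{curves}
The profile at $(t_n,x_n)$ has a fast speed if and only if $\Gamma_i(t_n)-x_n$ is bounded for some $i$, after extraction. Moreover, for large $n$ and $t\le t'$ in $I_n$,
\[ \sigma_3(t'-t)-C\le\Gamma_i(t')-\Gamma_i(t)\le C(1+t'-t). \]
\end{lem}

\pf{Lemma \ref{curves}} Given $t_n\in I_n$, choose a subsequence with the largest possible number of diverging $x_n^l$ whose profiles $u^l$ have a fast speed. This number is finite by Lemma \ref{kdv}(i).

Let $\tau_n\to\tau$ with $t_n+\tau_n\in I_n$. The translated fast eigenfunctions of the $u^l(\tau)$ are asymptotically orthonormal quasi-modes for $\LL_{a_n(t_n+\tau_n)}$. We claim that there are $j-1$ of them. Otherwise, for some $i<j$, there would be a normalized quasi-mode of speed $\bar s_i$ asymptotically orthogonal to all of them. By (S2) and maximality, it would have a nonzero weak limit which is a fast eigenfunction of some $u^l(\tau)$, and this contradicts the orthogonality.

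Let $\varrho^l(\tau)$ be the sum of the squares of the normalized fast eigenfunctions of $u^l(\tau)$. The claim and the spectral gap give
\[ \varrho_n(t_n+\tau_n)-\sum_l\varrho^l(\tau,\cdot-x_n^l)\to0\quad\text{in }L^1. \]
Each $\int\varrho^l$ is a positive integer independent of $\tau$. So for each $i$ there is an $l$, independent of $\tau$, such that $\Gamma_i(t_n+\tau_n)-x_n^l$ converges to a fixed quantile of $\varrho^l(\tau)$. Every $l$ is obtained in this way. This proves the first assertion, and shows that $|\Gamma_i(t')-\Gamma_i(t)|\le C$ for $|t'-t|\le1$.

By Lemma \ref{kdv}(ii) and the simplicity of the eigenvalues, as $\tau\to\infty$ the fast eigenfunctions of $u^l(\tau)$ concentrate around the corresponding solitons. These have speeds larger than $\sigma_3$. Arguing by contradiction, we get $T_1$ with the following property: for large $n$, whenever $[t,t+T_1]\subset I_n$, there is $T\in[1,T_1]$ with $\Gamma_i(t+T)\ge\Gamma_i(t)+\sigma_3T$. Iterating gives the lower bound. \qed

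\subsection{Choice of an extremal soliton}

To the profile at $(t_n,x_n)$ we attach its mass ahead $\Phi$ and the number $K$ of indices $i$ such that $\Gamma_i(t_n)-x_n\to+\infty$. A \emph{tracer} is a subsequence together with points $(t_n,x_n)$, $t_n\in I_n$, whose profile is exactly a soliton of speed $s\in[\sigma_1,\sigma_2]$. Its \emph{value} is
\[ V=s-\iota\Phi+2\iota M_0K,\qquad\text{where }\ \iota=\min\Big\{1,\frac{\sigma_2-\sigma_1}{4jM_0}\Big\}. \]

Tracers are produced as follows. Let $u$ be a profile at $(t_n,x_n)$ with data $(\Phi,K)$, and assume $t_n^+-t_n\to\infty$. Suppose that the largest slow speed $s_+$ of $u$ is at least $\sigma_1$. Follow the soliton of speed $s_+$ given by Lemma \ref{kdv}(ii) during a time $\tau_n$ which tends to infinity slowly enough. This gives a tracer, whose value satisfies
\begin{equation}\label{emit}
\begin{aligned}
V&=s_+-\iota\Phi+2\iota M_0K&&\text{if $u$ has no fast speed},\\
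V&\ge s_+-\iota M_0+2\iota M_0(K+1)&&\text{if $u$ has a fast speed}.
\end{aligned}
\end{equation}
Indeed, in the first case this soliton is the leading one, so the mass of $u$ ahead of it tends to $0$. In the second case, Lemma \ref{curves} shows that at least one more curve ends up ahead of it.

By (S2) there is a profile at time $t_n^-$ with speed $\sigma_2$. By \eqref{end} and \eqref{emit}, there is thus a tracer with $V\ge\sigma_2-\iota M_0$. A diagonal argument shows that the supremum $V_*$ of the values of all tracers is attained. We fix a tracer of value $V_*$, located at $(t_n^0,x_n^0)$, with data $(s^0,\Phi^0,K^0)$, and we pass to its subsequence. By the choice of $\iota$, for $\Phi\ge0$ and $K<j$,
\begin{equation}\label{high}
s-\iota\Phi+2\iota M_0K\ge V_*\quad\Longrightarrow\quad s\ge\frac{\sigma_1+\sigma_2}2.
\end{equation}

\subsection{End of the proof of Theorem \ref{main}}

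Set
\[ g=\frac{\sigma_3-\sigma_2}8,\qquad S=[\sigma_1,\sigma_2+4g],\qquad\gamma=\frac12\min\big\{\iota\,m(\sigma_1),\ \sigma_2-\sigma_1,\ \sigma_1\big\}. \]
We fix $\theta$ so small that Proposition \ref{near} applies and that \eqref{Ydot} gives $\dot Y\le\sigma_3-2g$.

Starting from $(t_n^0,x_n^0)$, we decompose $U_n$ according to \eqref{orth}. Let $2d_n^0$ be the distance from $x_n^0$ to the nearest curve ahead, with $d_n^0=\infty$ if there is none. By Lemma \ref{curves}, $d_n^0\to\infty$. Put $d_n(t)=d_n^0+g(t-t_n^0)$. Let $t_n\ge t_n^0$ be the first time at which one of the following occurs:
\begin{itemize}
\item[(a)] $t=t_n^+$;
\item[(b)] $N_0=\theta^2$ or $s\in\p S$;
\item[(c)] $Y$ meets one of the curves $\Gamma_i$;
\item[(d)] the bottom of the spectrum of $\LL_w$ on $H_0^1(Y,Y+d_n)$ is at most $-(s-\gamma)/4$.
\end{itemize}
By Lemma \ref{curves}, the $K^0$ curves which are initially ahead satisfy $\Gamma_i-Y\ge2d_n-C$ on $[t_n^0,t_n]$. The other curves stay behind $Y$. Also $\int_{t_n^0}^{\infty}e^{-\nu d_n}dt\to0$.

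Let $u$ be the profile at $(t_n,Y(t_n))$. Its data are $(\Phi,K^0)$ for some $\Phi$. We shall show that none of (a)--(d) can occur for large $n$.

\step1 \emph{There are a slow speed $s_-$ of $u$ and a number $\Phi_-\ge0$ such that}
\begin{equation}\label{in}
s_--\iota(\Phi+\Phi_-)+2\iota M_0K^0\ge V_*.
\end{equation}
\emph{Moreover, if $s_-=s_1(u)$ and $\Phi_-=0$, then $u$ is a soliton.}

If $t_n-t_n^0$ is bounded, then $u$ is the initial soliton, and we take $s_-=s^0$, $\Phi_-=0$. Assume now that $t_n-t_n^0\to\infty$. Proposition \ref{near} gives $\int_{t_n^0}^{t_n}N\le C$. The parameters are uniformly Lipschitz, so in the limit
\[ u(\tau)=q_{s(\tau)}(\cdot-Y(\tau))+w(\tau)\quad\text{for }\tau\le0,\qquad\int_{-\infty}^0\!\int w^2W<\infty. \]
The function $w$ is bounded and uniformly continuous, hence $\int w^2W\to0$ as $\tau\to-\infty$. Choose $\tau_l\to-\infty$ such that $s(\tau_l)\to s_-$ and $\int_{x>Y(\tau_l)}w(\tau_l)^2\to\Phi_-$. Then $s_-$ is a speed of $u$, by the argument for (S1). It is slow because it belongs to $S$.

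Apply Proposition \ref{near} on $[t_n^0,t_n+\tau_l]$, and let $n\to\infty$, then $l\to\infty$. The term $\mathcal B$ tends to $0$; near $t_n^0$ this is because the profile of a tracer is an exact soliton. The quantity $s-\iota\mathcal M$ tends to $s^0-\iota\Phi^0$ at the left end, and to $s_--\iota(\Phi+\Phi_-)$ at the right end. This proves \eqref{in}.

Suppose that $s_-=s_1(u)$, and apply Lemma \ref{kdv}(ii) to $u(-t,-x)$. As $\tau\to-\infty$, the mass behind the soliton of speed $s_1(u)$ tends to $0$. Since the eigenvalue is simple, this soliton is the one located at $Y(\tau_l)$. Hence $\|u\|_{L^2}^2=m(s_-)+\Phi_-$. If $\Phi_-=0$, then $u$ is a soliton by Lemma \ref{kdv}(i).

\step2 \emph{The events {\rm(a)}, {\rm(b)} and {\rm(c)} do not occur.}
By \eqref{in} and \eqref{high}, $s_-\ge(\sigma_1+\sigma_2)/2$. Then \eqref{end} gives $t_n^+-t_n\to\infty$, which excludes (a). It also allows us to use \eqref{emit} for $u$, whose largest slow speed is some $s_+\ge s_-$.

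If $u$ had a fast speed, \eqref{emit} and \eqref{in} would give a tracer of value at least $V_*+\iota M_0$. So $u$ has no fast speed, and Lemma \ref{curves} excludes (c). Now $s_+=s_1(u)$, and the maximality of $V_*$ gives
\[ s_+-\iota\Phi+2\iota M_0K^0\le V_*. \]
Comparing with \eqref{in}, we get $s_+=s_-$, $\Phi_-=0$, and equality in \eqref{in}. By Step 1, $u$ is a soliton of speed $s_-$. The local uniqueness of the parameters implies that $w(t_n)\to0$ locally uniformly in $y$, and that $s(t_n)\to s_-$. Since $s_-$ is interior to $S$, (b) is excluded.

\step3 \emph{The event {\rm(d)} does not occur.}
Otherwise, apply the argument of (S2) to the Dirichlet ground state in (d). It has a nonzero weak limit around some point $x_n'\in[Y(t_n),Y(t_n)+d_n(t_n)]$. As $w(t_n)\to0$ locally, we must have $x_n'-Y(t_n)\to+\infty$. The profile $u'$ at $(t_n,x_n')$ then satisfies
\[ s_1(u')\ge s_--\gamma\ge\sigma_1. \]
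The point $x_n'$ diverges from all the curves, and exactly $K^0$ of them are ahead of it. In particular $u'$ has no fast speed. Its mass ahead is at most $\Phi-\|u'\|_{L^2}^2\le\Phi-m(\sigma_1)$. By \eqref{emit} and the equality in \eqref{in}, we obtain a tracer of value at least
\[ V_*-\gamma+\iota\,m(\sigma_1)>V_*. \]
This contradiction proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{second}}\label{s5}

By Theorem \ref{CR}, we can choose $t_\e\to\infty$ so slowly that $a^\e-u\to0$ in $L^2$ uniformly on $[0,t_\e]$. Write $s_i=s_i(u_0)$. By Theorem \ref{main} and the continuity of the eigenvalues,
\begin{equation}\label{cons}
\sup_{t\in\R}|s_i(a^\e(t))-s_i|\to0\qquad\text{for every }i.
\end{equation}
Choose $s_{J+1}<\beta_0<\beta_1<\beta<\beta_2$, with $\beta_2<s_J$ if $J\ge1$. By Lemma \ref{kdv}(ii), $a^\e(t_\e)$ is a sum of $J$ receding solitons, up to $o(1)$ in $L^2(x>\beta_0t_\e)$.

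Around each of these solitons we use the decomposition \eqref{orth}, with parameters $(\tilde s_j,Y_j)$. Fix $\theta$ small. Let $I^\e$ be the maximal interval starting at $t_\e$ on which $N_0\le\theta^2$ and $|\tilde s_j-s_j|\le\theta$ for all $j\le J$. On $I^\e$ we have $|\dot Y_j-s_j|\le C\theta$. So the $Y_j$ stay at distance at least $ct$ from each other and from $\beta_2t$.

\step1 \emph{No mass enters the region $x>\beta t$.}
Cutting off the ground states of the $q_{\tilde s_j}(\cdot-Y_j)$ gives $J$ test functions with disjoint supports in $x>\beta_2t$. Their Rayleigh quotients for $\LL_{a^\e}$ are at most $-(s_J-C\theta)/4$. The min-max principle and \eqref{cons} then give
\[ \LL_{a^\e(t)}\ge-\big(s_{J+1}+o(1)\big)/4\quad\text{on }H_0^1(-\infty,\beta_2t),\qquad t\in I^\e. \]
Let $\nu_\e=t_\e^{-1/2}$ and $\varphi=\varphi_0(\nu_\e(x-\beta_1t))$, where $\varphi_0'=\pi^{-1}{\rm sech}$ and $\varphi_0(-\infty)=0$. Put $\gamma=(\beta_1-s_{J+1})/2$. As in Step 1 of Proposition \ref{near}, identity \eqref{mom} with $\bQ=0$ gives
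\[ \frac d{dt}\int ab\,\varphi\le(1-c_0)\int\big(4a^3-3a_x^2-(\beta_1-\gamma/2)a^2\big)\varphi_x. \]
We apply Lemma \ref{flux} with $w=a$, $\sigma=\beta_1$ and $W=\varphi_x$. All the points with $x\le\beta_2t-1/\delta$ are regular. So, between $t_\e$ and any time in $I^\e$, the quantity $\int ab\,\varphi$ increases by at most
\[ C\int_{t_\e}^\infty\nu_\e e^{-c\nu_\e t}\,dt+CT_0\nu_\e=o(1). \]
Since $\nu_\e t_\e\to\infty$, we conclude that
\begin{equation}\label{mass}
\sup_{t\in I^\e}\int_{x>\beta t}(a^\e)^2\le\sum_{j\le J}m(s_j)+o(1).
\end{equation}

\step2 \emph{Convergence for all times.}
Take any $\e_n\to0$ and $t_n\in I^{\e_n}$, and let $u^j$ be the profile at $(t_n,Y_j(t_n))$. As $N_0\le\theta^2$, it has a speed within $C\theta$ of $s_j$. By (S1) and \eqref{cons}, this speed is one of the $s_i$. It is therefore equal to $s_j$ if $\theta$ is small.

Lemma \ref{kdv}(i) gives $\|u^j\|_{L^2}^2\ge m(s_j)$, and \eqref{mass} forces equality for every $j$. So each $u^j$ is a soliton of speed $s_j$. The rest of $a^{\e_n}(t_n)$ tends to $0$ in $L^2(x>\beta t_n)$.

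It follows that $N_0\to0$ and $\tilde s_j\to s_j$ uniformly on $I^\e$. Hence $I^\e=[t_\e,\infty)$ for small $\e$. Together with \eqref{Ydot}, this proves the first part of the theorem.

\step3 \emph{The limit $t\to+\infty$ for fixed $\e$.}
We apply Proposition \ref{near} to the $j$-th wave, with $S$ a small interval around $s_j$, $\gamma=\frac12\min S$, $\iota=1$ and $d(t)=ct$ for a small $c>0$. Its hypotheses hold for small $\e$ by Step 2, because $w$ is uniformly small on $(Y_j,Y_j+ct)$. We obtain $\int_{t_\e}^\infty N\,dt<\infty$.

By \eqref{sdot}, $\tilde s_j(t)$ converges to some $s_j^\e$, and $s_j^\e\to s_j$ as $\e\to0$ by Step 2. Since $w$ is uniformly continuous in $(t,y)$, it tends to $0$ locally uniformly as $t\to+\infty$. This completes the proof of Theorem \ref{second}. \qed

\end{document}
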